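# Exact minimax estimation and prediction in functional linear regression without alignment

Claude

*Autonomous unpublished manuscript*

**Abstract.** Minimax rates for the slope function in functional linear regression are usually derived under an alignment between the reproducing kernel and the covariance of the predictor. We remove this assumption. For an arbitrary kernel, covariance and quadratic loss, one spectral equation gives the minimax rate. A noncommutative form of Pinsker's bound gives the minimax risk itself, up to a remainder governed by the hardest linear functional. Our main result is a single estimator that needs no knowledge of the covariance, noise level, smoothness or radius. It attains the exact minimax constants for prediction and estimation at once whenever the remainder is smaller than the risk by a power of $\log n$. It is always minimax up to such a power. The construction rests on an oracle inequality for several losses, with leading constant one, that holds in any statistical model. We also show that smoothness regularization can miss the optimal estimation rate by a power of $n$, already for a time-changed Brownian motion.

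## 1. Introduction

Let $(x_1,y_1),\dots,(x_n,y_n)$ be independent copies of a pair $(X,Y)$ with
$$Y=\langle X,\beta\rangle+\xi,\qquad E(\xi\mid X)=0,\qquad E(\xi^2\mid X)\le\sigma^2. \tag{1}$$
The predictor takes values in $\mathbb H=\mathcal L_2(\mathcal T)$ and satisfies $E\|X\|^2<\infty$. We put $C=E\,X\otimes X$. Only the Hilbert structure of $\mathbb H$ is used, so an intercept can be carried as one more coordinate.

The letters $K,S,W,\Omega$ denote bounded nonnegative definite operators, and $\|u\|_W^2=\langle Wu,u\rangle$. The slope belongs to the unit ball of a reproducing kernel Hilbert space (RKHS),
$$\Theta(K)=\{u:|u|_K\le1\},\qquad |u|_K=\min\{\|f\|:K^{1/2}f=u\}.$$
The loss is $\|\hat\beta-\beta\|_W^2$. Estimation corresponds to $W=I$ and prediction to $W=C$. Other choices of $W$ describe prediction in a new population. Our only further assumption on the design is
$$E\langle X,u\rangle^4\le M\|u\|_C^4\qquad\text{for all }u\in\mathbb H. \tag{2}$$

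Yuan and Cai (2010) showed that one smoothness regularized estimator is rate optimal for both prediction and estimation. Their $\mathcal L_2$ result requires $K$ and $C$ to share their eigenfunctions. The principal component theory of Cai and Hall (2006) and Hall and Horowitz (2007) is of the same kind. Cai and Yuan (2012) removed alignment for prediction. Later work on estimation uses commutativity, link conditions or source conditions [see, e.g., Gupta, Sivananthan and Sriperumbudur (2024)]. Recent results for discretely observed curves [Cai and Li (2026); Yan and Yao (2026)] also concern prescribed polynomial scales.

Exact constants go back to Pinsker (1980), and adaptation to them to Efromovich and Pinsker (1984). Efromovich (1998), Goldenshluger and Tsybakov (2001) and Cavalier and Tsybakov (2002) developed this theory for derivatives, random designs and inverse problems. Meister (2011) obtained the exact constant in functional linear regression for ellipsoids aligned with $C$. These arguments rely on a basis that diagonalizes the constraint, the information and the loss. Three quadratic forms have no such basis in general.

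Without one, the closest result is that of Pathak, Wainwright and Xiao (2024). They determine the risk for any ellipsoid and quadratic loss within a factor of four, and exactly in certain limits. Their estimator depends on the design law, the ellipsoid and the loss. For known covariances, related bounds up to constant or logarithmic factors appear in Juditsky and Nemirovski (2018) and Liu et al. (2025).

We show that the theory of exact constants, including adaptation, survives the loss of a common basis. Section 2 introduces the optimal linear risk $L_n$ and the risk $\omega_n^2$ of the hardest linear functional. Section 3 gives a spectral formula for the order of $L_n$. Section 4 contains the main results. The minimax risk is $(1+o(1))L_n$ whenever $\omega_n^2=o(L_n)$. Moreover, one data-driven estimator has risk at most
$$(1+o(1))L_n+(\log n)^{20}\omega_n^2$$
for every covariance, every ball of a smoothness scale, and both losses. Section 5 computes an exact constant in a nonaligned example and shows that smoothness regularization fails there. Section 6 contains the proofs.

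## 2. Optimal linear estimators

For factorizations $\Omega=UU^*$ and $S=F^*F$, define
$$P(\Omega,S)=U(I+U^*SU)^{-1}U^*,$$
which is formally $(\Omega^{-1}+S)^{-1}$. Completing the square gives
$$\langle P(\Omega,S)v,v\rangle=\min_h\{\|v-F^*h\|_\Omega^2+\|h\|^2\}. \tag{3}$$
Hence $P$ does not depend on the factorizations. It is increasing and concave in $\Omega$, decreasing in $S$, and satisfies $P(t\Omega,S/t)=tP(\Omega,S)$. In particular, multiplying $\Omega$ or dividing $S$ by $t\ge1$ increases $P$ by at most the factor $t$.

Let $\mathcal O(K)$ be the set of finite sums $\sum u_k\otimes u_k$ with $\sum|u_k|_K^2\le1$. Each such sum is $\preceq K$. Put
$$L(K,S,W)=\sup_{\Omega\in\mathcal O(K)}\operatorname{tr}WP(\Omega,S),$$
$$\omega^2(K,S,W)=\|W^{1/2}P(K,S)W^{1/2}\|=\sup\{\|u\|_W^2:|u|_K^2+\|u\|_S^2\le1\}.$$
The second quantity is the modulus of continuity of Donoho (1994), in quadratic form. Taking $\Omega$ of rank one, and using $P(\Omega,S)\preceq\Omega$ and $P(K,S)\succeq K/(1+\|K\|\|S\|)$, we get
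$$\omega^2\le L\le\|W^{1/2}KW^{1/2}\|\le(1+\|K\|\|S\|)\,\omega^2. \tag{4}$$
We write $L_n$ and $\omega_n^2$ for the values at $S=S_n:=nC/\sigma^2$.

The following duality is classical in finite dimensions [Pilz (1986)].

**Proposition 1.** *If $S=F^*F$, then*
$$L(K,S,W)=\min_H\big\{\|(W^{1/2}-HF)K^{1/2}\|^2+\|H\|_{\rm HS}^2\big\}.$$

Let $Au=(\langle x_i,u\rangle)_{i\le n}$, $\hat C=A^*A/n$ and $\hat S=n\hat C/\sigma^2$. Given the covariates, a linear estimator $Gy$ has maximum risk over $\Theta(K)$ at most
$$\|W^{1/2}(I-GA)K^{1/2}\|^2+\sigma^2\|W^{1/2}G\|_{\rm HS}^2. \tag{5}$$
This criterion is convex in $G$ and does not involve $C$. By Proposition 1 with $F=A/\sigma$, its infimum is $L(K,\hat S,W)$. Indeed, $H$ may be projected onto the closed range of $W^{1/2}$ and then approximated by maps $\sigma W^{1/2}G$.

Let $\hat\beta_{K,W}=Gy$, where $G$ is within a factor $1+1/n$ of the infimum. For measurability, take the first such $G$ in a fixed dense sequence that contains $0$.

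Smoothness regularization will serve as a tool. Let $\tilde\beta=P(K,\hat S)A^*y/\sigma^2$, the minimizer of $\|y-Au\|^2+\sigma^2|u|_K^2$. The minimizer in (3) is $h=FP(K,\hat S)v$, and $\langle h,y\rangle/\sigma=\langle v,\tilde\beta\rangle$. So for $\beta\in\Theta(K)$ and every linear functional with $|\ell(\cdot)|\le\|\cdot\|_W$,
$$E\big[\ell(\tilde\beta-\beta)^2\mid x_1,\dots,x_n\big]\le\omega^2(K,\hat S,W). \tag{6}$$

## 3. A substitute for simultaneous diagonalization

The operator $R_t=P(K,tC)$ is the reproducing kernel of the norm $(|u|_K^2+t\|u\|_C^2)^{1/2}$. Yuan and Cai (2010) work with the analogue of $R_1$. Without alignment we use the whole family.

Let $N(\tau,t)$ be the largest dimension of a subspace on which $\|u\|_W^2>\tau(|u|_K^2+t\|u\|_C^2)$ for all $u\ne0$. When $K$ is compact, this is the number of eigenvalues of $W^{1/2}R_tW^{1/2}$ above $\tau$. Define
$$\tau_n=\inf\Big\{\tau>0:\int_0^\infty N(\tau,t)\,dt\le n/\sigma^2\Big\}.$$

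**Theorem 2.** *For all $K,C,W$ and $n$, $\ \tau_n/2\le L_n\le2\tau_n$.*

For $W=C$ the integral is $\sum_k(1/\tau-1/\gamma_k)_+$, where $\gamma_k$ are the eigenvalues of $K^{1/2}CK^{1/2}$. This gives the prediction rate of Cai and Yuan (2012).

Suppose instead that $K,C,W$ have eigenvalues $\rho_k,\mu_k,w_k$ in a common basis. The integral is then $\sum_k\mu_k^{-1}(w_k/\tau-1/\rho_k)_+$, which gives the estimation rates of Yuan and Cai (2010). In this case a diagonal $H$ is optimal in Proposition 1, and we recover Pinsker's formula
$$L_n=\min_{\tau\ge0}\Big\{\tau+\frac{\sigma^2}{n}\sum_k\frac{w_k}{\mu_k}\Big(1-\sqrt{\tau/(w_k\rho_k)}\Big)_+^2\Big\}. \tag{7}$$

## 4. Minimax risk and adaptation

### 4.1. The exact minimax risk

Let
$$\mathfrak M_n=\inf_{\hat\beta}\sup_{\beta\in\Theta(K)}E\|\hat\beta-\beta\|_W^2,$$
computed for independent $N(0,\sigma^2)$ errors. The estimators in this infimum may depend on $K$, $W$, $\sigma$ and the law of $X$.

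**Theorem 3.** *Let $n\ge1$ and $0<\epsilon<1$.*

*(a) For every design law and an absolute constant $c$,*
$$\mathfrak M_n\ge\max\{(1-\epsilon)L_n-c\,\epsilon^{-3}\omega_n^2,\ L_n/c\}.$$

*(b) Under (1) and (2),*
$$\sup_{\beta\in\Theta(K)}E\|\hat\beta_{K,W}-\beta\|_W^2\le(1+\epsilon)L_n+c'\epsilon^{-7}\omega_n^2,$$
*where $c'$ depends only on $M$ and $\|K\|\operatorname{tr}C/\sigma^2$.*

*Consequently, under (2), $\mathfrak M_n\asymp\tau_n$, and $\mathfrak M_n/L_n\to1$ whenever $\omega_n^2/L_n\to0$.*

No eigenvalue decay, spacing or alignment is assumed.

### 4.2. One estimator for all losses and all balls

The estimator $\hat\beta_{K,W}$ is tuned to one ball and one loss. Our main theorem removes this dependence. Fix $K\preceq I$ and a finite, possibly empty, list $W_1,\dots,W_q$. Consider the scale of balls $\Theta(\varrho^2K^r)$, where $r,\varrho>0$.

**Theorem 4.** *There is an estimator $\hat\beta$, depending only on the data, $K$ and $W_1,\dots,W_q$, with the following property. Let $r,\varrho,\sigma>0$, let the design law satisfy (2), and let $W\in\{I,C,W_1,\dots,W_q\}$ with $W^{1/2}K\ne0$. Then, as $n\to\infty$,*
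$$\sup E\|\hat\beta-\beta\|_W^2\le(1+o(1))L_n+(\log n)^{20}\omega_n^2. \tag{8}$$
*The supremum is over $\beta\in\Theta(\varrho^2K^r)$ and all noise laws in (1). The quantities $L_n$ and $\omega_n$ refer to $(\varrho^2K^r,S_n,W)$.*

*In particular, the maximum risk of $\hat\beta$ is always $O((\log n)^{20}\mathfrak M_n)$. It is $(1+o(1))\mathfrak M_n$ whenever*
$$(\log n)^{20}\omega_n^2=o(L_n). \tag{9}$$

For prediction, $\omega_n^2\le\sigma^2/n$. By Theorem 2, (9) then holds whenever the eigenvalues of $K^{r/2}CK^{r/2}$ decay no faster than some power.

For estimation, suppose that $K$ has eigenvalues of order $k^{-a}$ and that $c^{-1}K^s\preceq C\preceq cK^s$. Monotonicity reduces both quantities to the diagonal case. This gives $L_n\asymp n^{-ar/(ar+as+1)}$ and $\omega_n^2\asymp n^{-r/(r+s)}$, so (9) holds for every $r$. Section 5 gives a degenerate covariance for which (9) still holds.

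Some remainder is unavoidable. If $W$ has rank one, then $L_n=\omega_n^2$. Linear estimators then need not be exactly minimax [Donoho (1994)], and adaptation can cost a power of $\log n$ [Lepski (1990); Brown and Low (1996)]. We have not tried to optimize the exponent 20.

### 4.3. An oracle inequality for several losses

Theorem 4 follows from a result that uses neither regression nor convexity.

Let $\|\cdot\|_1,\dots,\|\cdot\|_q$ be seminorms of the form $\|\cdot\|_W$, the first being the norm of $\mathbb H$. Let $\mathcal P_1\subset\dots\subset\mathcal P_p$ be statistical models with a parameter $\beta\in\mathbb H$, and suppose $\|\beta\|_i\le D_i$ on $\mathcal P_p$. The data consist of independent parts
$$\mathcal D_0;\qquad\mathcal D_1,\dots,\mathcal D_B;\qquad\mathcal D'_1,\dots,\mathcal D'_{B'}.$$
Suppose that we know numbers $R_{\nu i},w_{\nu i}^2\in(0,D_i^2]$ with the following properties.

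(A) Each $\mathcal D_k$, $k\ge1$, gives an estimator of $\beta$ with mean squared $\|\cdot\|_i$-error at most $R_{\nu i}$ on $\mathcal P_\nu$.

(B) For every linear $\ell$ with $|\ell(\cdot)|\le\|\cdot\|_i$, each $\mathcal D'_k$ gives an estimator of $\ell(\beta)$ with mean squared error at most $w_{\nu i}^2$ on $\mathcal P_\nu$. This estimator is jointly measurable in $\ell$ and the data.

**Theorem 5.** *Let $b_1,\dots,b_m$ be arbitrary estimators based on $\mathcal D_0$. Give each a label $(\nu,i)$, with every label used at least once. Let $0<\eta\le1/3$, $0<\alpha<1$ and $T=\lfloor m/\eta^2\rfloor$, and suppose that*
$$B\ge8\log(2m/\alpha),\qquad B'\ge8\log\{2(m+1)^{T+2}/\alpha\}.$$
*Then there is an estimator $\hat\beta$ with $\|\hat\beta\|_i\le9D_i/\eta$ for all $i$ and the following property. If $b_j$ has label $(\nu,i)$, then under every law in $\mathcal P_\nu$,*
$$E\|\hat\beta-\beta\|_i^2\le E\|b_j-\beta\|_i^2+c\,(\eta^2R_{\nu i}+w_{\nu i}^2+\alpha D_i^2/\eta^2),$$
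*where $c$ is an absolute constant.*

Selecting one candidate would not suffice, since a candidate that is good for one loss may be poor for another. We construct a new point that is nearly as close to $\beta$ as every candidate is in its own loss.

Aggregation for a single loss by means of linear functionals is due to Nemirovski (2000) and Goldenshluger (2009). Competing with experts under their own losses appears in Chernov and Vovk (2009). Our iteration is a perceptron argument of the kind used for multicalibration by Hébert-Johnson et al. (2018), combined with Lepski's ordering of the models.

**Corollary 6.** *Consider $n$ i.i.d. observations, with $p$ and $q$ fixed. Suppose that the minimax risk on $\mathcal P_\nu$ for the loss $\|\cdot\|_i^2$ is asymptotic to $c_{\nu i}n^{-a_{\nu i}}$, with $c_{\nu i}>0$. Suppose that the functionals in (B) can be estimated from $n$ observations with risk $O(n^{-a'_{\nu i}})$, uniformly in $\ell$, for some $a'_{\nu i}>a_{\nu i}$. Then one estimator attains all the constants $c_{\nu i}$.*

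## 5. Time-changed Brownian motion

Let $\mathcal T=[0,1]$ and $X(t)=\int_0^ts^\gamma\,dB(s)$, where $\gamma\ge0$ and $B$ is a Brownian motion. For an integer $r\ge1$, put
$$J(u)=\int(u^{(r)})^2,\qquad |u|_K^2=\|u\|^2+J(u).$$
Let $\hat\beta_\lambda$ be the smoothness regularized estimator, which minimizes $n^{-1}\|y-Au\|^2+\lambda J(u)$. Take $W=I$ and Gaussian errors.

**Theorem 7.** *(a) If $0\le\gamma<1/2$, then (9) holds and*
$$\mathfrak M_n\sim\frac{2r+3}{3}\left(\frac{r\sigma^2}{\pi(r+3)(2r+3)(1-2\gamma)\,n}\right)^{2r/(2r+3)}.$$
*If $\gamma=1/2$, then $\mathfrak M_n\asymp(\log n/n)^{2r/(2r+3)}$. If $\gamma>1/2$, then $\mathfrak M_n\asymp n^{-r/(r+1+\gamma)}$.*

*(b) If $0<\gamma<1/2$, then*
$$\inf_{\lambda>0}\sup_{\beta\in\Theta(K)}E\|\hat\beta_\lambda-\beta\|^2\gtrsim n^{-2r/\{2r+3+3\gamma/(r+1)\}}.$$

*(c) For every $\gamma$, the eigenvalues of $C$ and $K^{1/2}CK^{1/2}$ have orders $k^{-2}$ and $k^{-2r-2}$.*

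Thus the eigenvalues of $K$, $C$ and $K^{1/2}CK^{1/2}$ do not determine the estimation rate. An arbitrarily mild degeneracy at a single point makes smoothness regularization suboptimal for every fixed choice of $\lambda$. For $\gamma<1/2$, the estimator of Theorem 4 attains the constant in (a), and also the exact prediction constant, without knowing $\gamma$.

## 6. Proofs

We identify a finite family $u_1,\dots,u_d$ with the map $Ug=\sum g_ku_k$. Multiplying $U$ on the right by an orthogonal matrix changes neither $UU^*$ nor $\sum|u_k|_K^2$. So for $\Omega\in\mathcal O(K)$ we may assume
$$\Omega=UU^*,\qquad |Ug|_K^2=\sum q_kg_k^2,\qquad q_k>0,\qquad\sum q_k\le1. \tag{10}$$

### 6.1. Proof of Proposition 1

Let
$$f(H,\Omega)=\operatorname{tr}\{(W^{1/2}-HF)\Omega(W^{1/2}-HF)^*\}+\|H\|_{\rm HS}^2.$$
Its supremum over $\Omega\in\mathcal O(K)$ is the expression in the proposition.

Sum (3) over $v=W^{1/2}e_k$, where $(e_k)$ is an orthonormal basis. This gives $\min_Hf=\operatorname{tr}WP(\Omega,S)$, with a minimizer in the ball $\|H\|_{\rm HS}^2\le\|W\|\|K\|$. That ball is weakly compact. The function $f$ is convex and weakly lower semicontinuous in $H$, and affine in $\Omega$. The minimax theorem in the Appendix finishes the proof. ∎

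We record a consequence. If $K'\preceq tK+\delta I$ with $t\ge1$, then
$$L(K',S,W)\le tL(K,S,W)+2\delta\|W\|(1+\|K\|\|S\|). \tag{11}$$
To see this, use the optimal $H$ for $K$ and note that $\|W^{1/2}-HF\|^2\le2\|W\|(1+\|K\|\|S\|)$. The same argument applied to (3) gives (11) with $\omega^2$ in place of $L$.

### 6.2. Proof of Theorem 2

Write $S=S_n$. Let $\psi(\tau)$ be the supremum of $\sum_k(\|u_k\|_W^2-\tau|u_k|_K^2)$ over finite families with $U^*SU\preceq I$. We claim that
$$\psi(\tau)=\frac{\tau\sigma^2}{n}\int_0^\infty N(\tau,t)\,dt. \tag{12}$$

First restrict both sides to a finite-dimensional subspace of the RKHS on which $S$ is positive definite. Let $\lambda_k$ be the eigenvalues of the form $\|\cdot\|_W^2-\tau|\cdot|_K^2$ relative to $\|\cdot\|_S^2$. Then $\psi(\tau)=\sum(\lambda_k)_+$ and $N(\tau,t)=\#\{k:\lambda_k>\tau t\sigma^2/n\}$, which gives (12).

If $S$ is degenerate on the subspace, add $\delta|\cdot|_K^2$ to $\|\cdot\|_S^2$ and let $\delta\downarrow0$. Then let the subspaces increase to a dense union. In both limits, $\psi$ and $N$ increase to their unrestricted values. For $\psi$, this is because an admissible family can be shrunk slightly and then perturbed. For $N$, it is because the defining inequality is strict. Monotone convergence proves (12).

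For $\Omega$ as in (10), let $v_k$ be the columns of $V=U(I+U^*SU)^{-1/2}$. Then
$$P(\Omega,S)=\sum v_k\otimes v_k,\qquad V^*SV\preceq I,\qquad\sum|v_k|_K^2\le1. \tag{13}$$
Hence $L_n\le\tau+\psi(\tau)$. By (12), this is at most $2\tau$ when $\tau>\tau_n$.

If $\tau<\tau_n$, then $\psi(\tau)>\tau$. So some admissible family satisfies $\sum\|u_k\|_W^2>\tau(1+\sum|u_k|_K^2)$. Put $\Omega=UU^*/\max(1,\sum|u_k|_K^2)$. Then $\Omega\in\mathcal O(K)$, $\operatorname{tr}W\Omega>\tau$ and $P(\Omega,S)\succeq\Omega/2$. Thus $L_n\ge\tau/2$. ∎

### 6.3. Three lemmas

The first lemma replaces the coordinatewise arguments of the diagonal theory.

**Lemma 8.** *Let $U=[U_0,U_1]$, where $UU^*\in\mathcal O(K)$ and $U_1$ has $d$ columns. Then*
$$\operatorname{tr}WP(UU^*,S)\le\operatorname{tr}WP(U_0U_0^*,S)+d\,\omega^2(K,S,W).$$
*In particular, restricting the RKHS to a closed subspace of codimension $d$ lowers $L$ by at most $d\omega^2$.*

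*Proof.* Apply block inversion to $I+U^*SU$. It shows that $\Delta=P(UU^*,S)-P(U_0U_0^*,S)$ is nonnegative definite with rank at most $d$. Also $\Delta\preceq P(UU^*,S)\preceq P(K,S)$. So each eigenvalue of $W^{1/2}\Delta W^{1/2}$ is at most $\omega^2$.

For the last statement, rotate the columns so that all but at most $d$ of them lie in the subspace. ∎

**Lemma 9.** *Let $0<\epsilon\le1/2$ and $\kappa\ge1$. Suppose that $\|u\|_{S'}^2\ge(1-\epsilon)\|u\|_S^2-\kappa|u|_K^2$ on the RKHS. Write $L',\omega'$ for the values at $S'$. Then*
$$L'\le3\kappa L,\qquad\omega'^2\le3\kappa\omega^2,\qquad L'\le\frac{L}{1-\epsilon}+\frac{3\kappa^2}{\epsilon}\,\omega^2.$$

*Proof.* If $|Ug|_K\le\|g\|$ for all $g$, then $I+U^*SU\preceq3\kappa(I+U^*S'U)$. Apply this to $U$ in (10) and to $U=K^{1/2}$. This gives the first two bounds.

For the third, let $U_0$ consist of the columns in (10) with $q_k\le\epsilon/\kappa$. At most $\kappa/\epsilon$ columns are removed, and $I+U_0^*S'U_0\succeq(1-\epsilon)(I+U_0^*SU_0)$. Now apply Lemma 8 at $S'$. ∎

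The next lemma is a standard truncation argument, in the spirit of Koltchinskii and Mendelson (2015).

**Lemma 10.** *Under (2), for $0<\epsilon\le1/2$, with probability at least $1-\exp\{-n\epsilon^4/(2M^2)\}$,*
$$\hat C\succeq(1-\epsilon)C-\frac{256M\operatorname{tr}C}{\epsilon^3n}\,I.$$

*Proof.* Let $z^2=256M\operatorname{tr}C/(\epsilon^3n)$, which we may assume positive. Put
$$\mathcal U=\{u:\|u\|\le1,\ \|u\|_C=z\},\qquad\varphi(t)=\min(t^2,Mz^2/\epsilon).$$
Since $(t^2-a)_+\le t^4/(4a)$, we have $E\varphi(\langle X,u\rangle)\ge(1-\epsilon/4)z^2$ on $\mathcal U$.

The Lipschitz constant of $\varphi$ is $2z\sqrt{M/\epsilon}$. Symmetrization and contraction give
$$E\sup_{u\in\mathcal U}\Big\{E\varphi(\langle X,u\rangle)-\frac1n\sum_i\varphi(\langle x_i,u\rangle)\Big\}\le4z\sqrt{\frac{M\operatorname{tr}C}{\epsilon n}}=\frac{\epsilon z^2}{4}.$$
By the bounded differences inequality, the supremum is at most $3\epsilon z^2/4$ with the stated probability.

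On that event, homogeneity gives $\|u\|_{\hat C}^2\ge(1-\epsilon)\|u\|_C^2$ whenever $\|u\|_C\ge z\|u\|$. For the remaining $u$ the claim is trivial. ∎

### 6.4. Proof of Theorem 3

**Lower bound.** Write $S=S_n$, and let $0<\epsilon\le1/4$ and $\theta=\epsilon^3/8$. Given $\Omega$ as in (10), let $U_0$ consist of the columns with $q_k\le\theta$. Put $Q(g)=\sum q_kg_k^2$, the sum running over those columns.

Choose a smooth function $\chi$ with values in $[0,1]$ and $|\chi'|\le2/\epsilon$. Let it equal $1$ on $[0,1+\epsilon]$ and vanish beyond $1+2\epsilon$. Give $g$ the prior density
$$\pi(g)=\chi(Q(g))^2\phi(g)/Z,$$
where $\phi$ is the standard normal density. Then $\beta=U_0g/\sqrt{1+2\epsilon}$ lies in $\Theta(K)$.

Under $\phi$, the variable $Q$ has mean at most $1$ and variance at most $2\theta$. Hence $Z\ge1-\epsilon/4$. The score of $\pi$ in a unit direction $v$ is
$$-\sum g_kv_k+4\,\frac{\chi'(Q)}{\chi(Q)}\sum q_kg_kv_k.$$
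Its $\mathcal L_2(\pi)$ norm is at most $Z^{-1/2}(1+8\theta/\epsilon)=Z^{-1/2}(1+\epsilon^2)$. So the information matrix of the prior is $\preceq(1+2\epsilon)I$.

The Fisher information of the sample about $g$ is $U_0^*SU_0/(1+2\epsilon)$. Projecting an estimator onto the range of $U_0$ in the seminorm $\|\cdot\|_W$ cannot increase its loss. The van Trees inequality therefore gives
$$\mathfrak M_n\ge(1+2\epsilon)^{-2}\operatorname{tr}WP(U_0U_0^*,S).$$
Apply Lemma 8 and take the supremum over $\Omega$. We obtain $\mathfrak M_n\ge(1-4\epsilon)L_n-8\epsilon^{-3}\omega_n^2$. Replacing $\epsilon$ by $\epsilon/4$ gives the first bound in (a).

Next, let $|u|_K^2+\|u\|_S^2\le1$. The sample laws at $u$ and $-u$ have Kullback–Leibler divergence at most $2$. Their densities thus satisfy $\int\min(p_u,p_{-u})\ge e^{-2}/2$. Le Cam's two-point bound gives $\mathfrak M_n\ge\omega_n^2/15$. Together with the first bound at $\epsilon=1/2$, this gives $\mathfrak M_n\ge L_n/c$.

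**Upper bound.** The conditional risk is at most $(1+1/n)L(K,\hat S,W)$. Put $b=\|K\|\operatorname{tr}C/\sigma^2$. By (4), for every design,
$$L(K,\hat S,W)\le\|W^{1/2}KW^{1/2}\|\le(1+nb)\,\omega_n^2. \tag{14}$$
So the factor $1+1/n$ costs at most $(1+b)\omega_n^2$.

Apply Lemma 10 with $\epsilon/2$. Since $\|u\|^2\le\|K\||u|_K^2$, Lemma 9 applies on its event with $\kappa=\max(1,2048Mb/\epsilon^3)$. It gives
$$L(K,\hat S,W)\le(1+\epsilon)L_n+c'\epsilon^{-7}\omega_n^2.$$
By (14), the complementary event contributes at most
$$(1+nb)e^{-n\epsilon^4/(32M^2)}\omega_n^2\le(1+32M^2b/\epsilon^4)\,\omega_n^2.\qquad∎$$

### 6.5. Proof of Theorem 5 and Corollary 6

If $b_j$ has label $(\nu,i)$, write $\nu_j=\nu$, $R_j=R_{\nu i}$ and $w_j=w_{\nu i}$. Write $\|\cdot\|_{(j)}$ and $\langle\cdot,\cdot\rangle_{(j)}$ for the $i$th seminorm and its inner product. Call $j$ *valid* if the true law belongs to $\mathcal P_{\nu_j}$. Put
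$$r_j=12\sqrt{R_j}+2w_j/\eta.$$

**Step 1: confining the candidates.** Compute the $B$ estimates from (A) for the label of $j$. Choose one that lies within $4\sqrt{R_j}$ of more than half of them, or any one if there is none. Project $b_j$ radially onto the $\|\cdot\|_{(j)}$-ball of radius $6\sqrt{R_j}$ around it, and call the result $\bar b_j$.

Let $j$ be valid. Each estimate is within $2\sqrt{R_j}$ of $\beta$ with probability at least $3/4$. By Hoeffding's inequality, more than half of them are, except with probability $e^{-B/8}$. In that case the ball contains $\beta$. Hence, except with probability $\alpha/2$, every valid $j$ satisfies
$$\|\bar b_j-\beta\|_{(j)}\le\min\{\|b_j-\beta\|_{(j)},\ 12\sqrt{R_j}\}. \tag{15}$$

**Step 2: a linear certificate.** For $x\in\mathbb H$, let $d=\|\bar b_j-x\|_{(j)}$ and define
$$\ell_{j,x}(u)=\langle\bar b_j-x,u\rangle_{(j)}/d,\qquad g_j(x)=\ell_{j,x}(\beta-x).$$
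Set $\ell_{j,x}=0$ if $d=0$. Expanding the square gives
$$\|x-\beta\|_{(j)}^2=\|\bar b_j-\beta\|_{(j)}^2+2d\,g_j(x)-d^2\le\|\bar b_j-\beta\|_{(j)}^2+g_j(x)_+^2. \tag{16}$$
So it suffices to find $x$ at which no valid $g_j(x)$ is large and positive. Let $\hat g_j(x)$ be the median of the $B'$ estimates of $\ell_{j,x}(\beta)$ from (B), minus $\ell_{j,x}(x)$.

**Step 3: the iteration.** For each $\nu$, let $\mathcal J_\nu=\{j:\nu_j\ge\nu\}$ and
$$\|u\|_*^2=\sum_{j\in\mathcal J_\nu}\|u\|_{(j)}^2/r_j^2.$$
This Hilbert norm is equivalent to the norm of $\mathbb H$. Run $\nu$ starts from the minimizer $x_0$ of $\sum_{j\in\mathcal J_\nu}\|x-\bar b_j\|_{(j)}^2/r_j^2$. At the current point $x$ it proceeds as follows.

- If $\hat g_j(x)\le2\eta r_j$ for all $j\in\mathcal J_\nu$, the run succeeds and returns $x$.
- Otherwise, take the first violating $j$ and replace $x$ by $x+\eta v$. Here $v$ is defined by $\langle v,\cdot\rangle_*=\ell_{j,x}/r_j$, so $\|v\|_*\le1$.
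- If more than $T$ updates are required, the run fails.

Let $\hat\beta$ be the output of the successful run with the smallest $\nu$. Set $\hat\beta=0$ if no run succeeds, or if this output has $\|\cdot\|_i>9D_i/\eta$ for some $i$.

**Step 4: analysis.** A point of a run is determined by the $\bar b_j$ and the sequence of update indices. So there are at most $(m+1)^{T+2}$ possible pairs $(j,x)$, and they do not depend on the parts $\mathcal D'_k$. Apply the median bound and a union bound. Except with probability $\alpha/2$, all such pairs with valid $j$ satisfy
$$|\hat g_j(x)-g_j(x)|\le2w_j\le\eta r_j. \tag{17}$$

Assume (15) and (17), and let $\nu^*$ be the first level that contains the true law. In run $\nu^*$ every index is valid. By Pythagoras' theorem and (15),
$$\|x_0-\beta\|_*^2\le\sum_{j\in\mathcal J_{\nu^*}}\|\bar b_j-\beta\|_{(j)}^2/r_j^2\le m.$$
At an update, (17) gives $\langle v,\beta-x\rangle_*=g_j(x)/r_j>\eta$. Hence
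$$\|x+\eta v-\beta\|_*^2<\|x-\beta\|_*^2-\eta^2.$$
There can be at most $T$ updates, so run $\nu^*$ succeeds.

The selected run therefore has level at most $\nu^*$, and its output $x$ has passed the test for every valid $j$. By (17), $g_j(x)\le3\eta r_j$. By (15) and (16),
$$\|x-\beta\|_{(j)}^2\le\min\{\|b_j-\beta\|_{(j)}^2,\,144R_j\}+9\eta^2r_j^2. \tag{18}$$
The right side is at most $2r_j^2$, and $r_j\le6D_i/\eta$. Taking $j$ with label $(p,i)$ shows that $\|x\|_i\le9D_i/\eta$. Thus $\hat\beta=x$.

Finally, $9\eta^2r_j^2\le2592\,\eta^2R_j+72\,w_j^2$. The exceptional event has probability at most $\alpha$, and on it the loss is at most $100D_i^2/\eta^2$. This proves the theorem. ∎

For Corollary 6, let $a=1+\max a_{\nu i}$, $\alpha=n^{-a}$ and $\eta=(\log n)^{-a}$. Take the smallest permitted $B$ and $B'$. Give each $\mathcal D_k$ $\lfloor n/(B\log n)\rfloor$ observations and each $\mathcal D'_k$ $\lfloor n/(B'\log n)\rfloor$ observations. On the remaining $(1-o(1))n$ observations, use one asymptotically minimax candidate for each label.

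Then $R_{\nu i}=O((\log n)^{2a_{\nu i}}n^{-a_{\nu i}})$, and $w_{\nu i}^2$ is at most $n^{-a'_{\nu i}}$ times a power of $\log n$. All three remainder terms are $o(n^{-a_{\nu i}})$. ∎

### 6.6. Proof of Theorem 4

Put $\Lambda=\log n$ and $\delta_n=\Lambda^4/n$, and let $n$ be large. Implied constants may depend on $r,\varrho,\sigma$, the losses and the design law. They do not depend on $\beta$ or the noise law.

#### 6.6.1. Construction

The unknown loss $C$ is replaced by
$$\hat C_*=\frac1n\sum_ix_i\otimes x_i\,1\{\|x_i\|^2\le\Lambda\}.$$
Write $\hat W$ for a member of the list $I,\hat C_*,W_1,\dots,W_q$. Use the grids
$$r'\in\{k/\Lambda^2:1\le k\le\Lambda^3\},\qquad a\in\{k/\Lambda:1\le k\le\Lambda^2\}.$$
There is one candidate for each triple $(r',a,\hat W)$, so $m=O(\Lambda^5)$.

Take $\alpha=n^{-3}$, $\eta=\Lambda^{-4}$ and the smallest permitted $B$ and $B'$. Then $B=O(\Lambda)$ and $B'=O(\Lambda^{14})$. Split the sample into $B$ blocks of size $n_1=\lfloor n/(\Lambda B)\rfloor$, $B'$ blocks of size $n_2=\lfloor n/(\Lambda B')\rfloor$, and a main part of size $n_0\ge(1-2/\Lambda)n$.

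We apply Theorem 5 conditionally on all the covariates, with the following choices.

- The model at level $r'$ has $\beta\in\Theta(\Lambda^2K^{r'})$ and noise variances at most $\Lambda$. These models increase as $r'$ decreases.
- The candidate $(r',a,\hat W)$ is $\hat\beta_{a^2K^{r'},\hat W}$, computed from the main part with $\sigma$ set equal to $1$. Its label is given by $r'$ and $\hat W$.
- For (A) and (B), use the two estimators of Section 2, with kernel $\Lambda^2K^{r'}$ and noise variance $\Lambda$.

For a block, let $\hat S_k=\sum x_i\otimes x_i/\Lambda$. By (5) and (6), we may take
$$R=2\max_kL(\Lambda^2K^{r'},\hat S_k,\hat W)+n^{-2},\qquad w^2=\max_k\omega^2(\Lambda^2K^{r'},\hat S_k,\hat W)+n^{-2}.$$
Each maximum runs over the blocks of the corresponding type. Finally, take $D^2=2\Lambda^2(1+\|\hat W\|)$. Theorem 5 returns an estimator with $\|\hat\beta\|=O(\Lambda^5)$.

#### 6.6.2. The design

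We claim that, except with probability $n^{-3}$, the following statements hold.

(i) The empirical covariance of each block of size $n_k$ is $\succeq C/2-O(1/n_k)I$.

(ii) The empirical covariance of the main part is $\succeq(1-1/\Lambda)C-O(\Lambda^3/n)I$.

(iii) $(1-o(1))W-\delta_nI\preceq\hat W\preceq(1+o(1))W+\delta_nI$.

Statements (i) and (ii) follow from Lemma 10. Statement (iii) is trivial unless $W=C$, in which case $C\ne0$.

Let $C_*=E\hat C_*$. By (2) and the Cauchy–Schwarz and Markov inequalities,
$$\big(1-\sqrt{M\operatorname{tr}C/\Lambda}\big)C\preceq C_*\preceq C.$$
Put $z_i=(C_*+\delta_nI)^{-1/2}x_i1\{\|x_i\|^2\le\Lambda\}$ and $\Sigma=Ez_i\otimes z_i$. Then $\|z_i\|^2\le u_0:=n/\Lambda^3$. For large $n$ we also have $1/2\le\|\Sigma\|\le1$ and $\operatorname{tr}\Sigma\le n$.

Apply the Bernstein inequality in the Appendix to $z_i\otimes z_i-\Sigma$, with $V=nu_0\Sigma$ and $t=n/\sqrt\Lambda$. Except with probability $16ne^{-\Lambda^2/3}$,
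$$\pm(\hat C_*-C_*)\preceq\Lambda^{-1/2}(C_*+\delta_nI).$$
This proves (iii).

#### 6.6.3. The risk

Choose grid points with
$$r-\Lambda^{-2}\le r'\le r,\qquad\varrho/\sigma\le a\le\varrho/\sigma+1/\Lambda,$$
and put $K'=\sigma^2a^2K^{r'}$. The true slope lies in $\Theta(K')$, and the true law lies in the model at level $r'$.

If $0\le x\le1$ and $x^{r'}\ge n^{-4}$, then $x^{r'-r}\le e^{4/(r'\Lambda)}$. Hence
$$K'\preceq(1+o(1))\varrho^2K^r+O(n^{-4})I.$$
By (4), $\omega_n^2\gtrsim1/n$. So (11) gives
$$L(K',S_n,W)\le(1+o(1))L_n,\qquad\omega^2(K',S_n,W)\le(1+o(1))\omega_n^2. \tag{19}$$

Work on the event (i)–(iii). By (iii), replacing $W$ by $\hat W$ in $L$ or $\omega^2$ costs a factor $1+o(1)$ and an additive term $\delta_n$ times the norm of the kernel.

Let $\hat S_0$ be $\sum x_i\otimes x_i/\sigma^2$ over the main part. By (5) and homogeneity, the candidate $(r',a,\hat W)$ has conditional risk at most $(1+1/n)L(K',\hat S_0,\hat W)$. By (ii), Lemma 9 applies with $\epsilon=3/\Lambda$ and $\kappa=O(\Lambda^3)$. With (19), this risk is at most
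$$(1+o(1))L_n+O(\Lambda^7)\,\omega_n^2.$$

For a block, (i) allows us to compare $\hat S_k$ with $n_kC/\Lambda$ by Lemma 9. For the kernel $\Lambda^2K^{r'}$ this holds with $\kappa=O(\Lambda)$. Rescaling the kernel to $K'$ costs a factor $O(\Lambda^2)$. Rescaling the information to $S_n$ costs a factor $O(\Lambda n/n_k)$. Since $n/n_1=O(\Lambda^2)$ and $n/n_2=O(\Lambda^{15})$, we get
$$R=O(\Lambda^6)L_n,\qquad w^2=O(\Lambda^{19})\,\omega_n^2.$$
Thus $\eta^2R=o(L_n)$. Also $\alpha D^2/\eta^2=o(1/n)$. Theorem 5 now bounds the conditional $\hat W$-risk by
$$(1+o(1))L_n+O(\Lambda^{19})\,\omega_n^2.$$

By (iii) and $\|\hat\beta\|=O(\Lambda^5)$, returning to the loss $W$ costs a factor $1+o(1)$ and a term $O(\delta_n\Lambda^{10})=O(\Lambda^{14})\omega_n^2$. The exceptional designs contribute $O(n^{-3}\Lambda^{10})$. This proves (8). The remaining statements follow from (4) and Theorem 3(a). ∎

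### 6.7. Proof of Theorem 7

Let $F_u(s)=\int_s^1u$. Then
$$\|u\|_C^2=\int_0^1s^{2\gamma}F_u(s)^2\,ds.$$
Since $X$ is Gaussian, (2) holds with $M=3$.

#### 6.7.1. Rates

Choose smooth functions $\chi_1,\dots,\chi_r$ supported in $(1/3,2/3)$, such that no nonzero polynomial of degree below $r$ is orthogonal to all of them. For $1/h$ an integer, put $\chi_{ia}(t)=h^{-1/2}\chi_a(t/h-i+1)$. The Poincaré inequality on each cell gives
$$\|u\|^2\lesssim h^{2r}J(u)+\sum_{i,a}\langle u,\chi_{ia}\rangle^2. \tag{20}$$
Integration by parts gives
$$\langle u,\chi_{ia}\rangle=\langle s^\gamma F_u,s^{-\gamma}\chi_{ia}'\rangle,\qquad\|s^{-\gamma}\chi_{ia}'\|^2\asymp h^{-2}(ih)^{-2\gamma}.$$

Put $V(h)=n^{-1}h^{-2}\sum_{i\le1/h}(ih)^{-2\gamma}$. Sum (20) over the vectors in (13) and use Bessel's inequality. Separately, apply (20) to a single vector and use that different cells are disjoint. We obtain
$$L_n\lesssim h^{2r}+V(h),\qquad\omega_n^2\lesssim h^{2r}+n^{-1}h^{-2-2\gamma}. \tag{21}$$
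In particular, $\omega_n^2\lesssim n^{-r/(r+1+\gamma)}$.

For the lower bound, take a smooth $\psi$ supported in $(1/3,2/3)$ with $\|\psi^{(r)}\|=1$. Put
$$\ell_i(t)=h^{-1/2}\psi^{(r)}(t/h-i+1).$$
These functions are orthonormal, and they are orthogonal for $|\cdot|_K$ and $\|\cdot\|_C$. They satisfy $|\ell_i|_K^2\asymp h^{-2r}$ and $\|\ell_i\|_C^2\asymp h^2(ih)^{2\gamma}$.

Take $\Omega=\sum_i\ell_i\otimes\ell_i/\|\ell_i\|_{S_n}^2$, scaled down into $\mathcal O(K)$ if necessary. Then $P(\Omega,S_n)\succeq\Omega/2$, so $L_n\gtrsim\min\{h^{2r},V(h)\}$.

The order of $nV(h)$ is $h^{-3}$, $h^{-3}\log(1/h)$ or $h^{-2-2\gamma}$, according as $\gamma<1/2$, $\gamma=1/2$ or $\gamma>1/2$. Balancing with $h^{2r}$ and applying Theorem 3 gives the three rates. It also gives (9) for $\gamma<1/2$.

For (c), $C$ is dominated by the Brownian covariance, whose eigenvalues have order $k^{-2}$. The eigenvalues of $K$ have order $k^{-2r}$, so both upper bounds follow. The lower bounds follow from the min–max principle, applied to the span of the $\ell_i$ supported in $[1/2,1]$.

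#### 6.7.2. The constant

Let $\gamma<1/2$ and fix a small $\delta>0$. Divide $[\delta,1]$ into finitely many cells $I_j$, on each of which $s^{2\gamma}$ is within a factor $1+\delta$ of a constant $\alpha_j$.

Require $F_u,\dots,F_u^{(r)}$ to vanish at all endpoints of these cells, and require $\int_{I_j}F_u=0$. These are finitely many linear constraints. By Lemma 8, they change $L_n$ by $O(\omega_n^2)=o(L_n)$.

The constrained space splits as $E_1\oplus E_2$, with supports in $[0,\delta]$ and $[\delta,1]$. The two parts are orthogonal for all three quadratic forms. By concavity, $\Omega$ may be averaged with its reflection under $(u_1,u_2)\mapsto(u_1,-u_2)$, which makes it block diagonal. So the constrained value lies between $L(E_2)$ and $L(E_1)+L(E_2)$.

The argument for (21), restricted to cells that meet $[0,\delta]$, gives
$$L(E_1)\lesssim(\delta^{1-2\gamma}/n)^{2r/(2r+3)}$$
for large $n$, with a constant free of $\delta$.

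On $E_2$, replace $s^{2\gamma}$ by $\alpha_j$. This changes $L$ by at most a factor $1+\delta$. The space $E_2$ has finite codimension in the space where $F$ is periodic with mean zero on each cell separately, and $u=-F'$.

In that larger space the trigonometric basis diagonalizes all three forms. The frequencies are $\zeta=2\pi k/|I_j|$, each taken twice, with
$$\rho=(1+\zeta^{2r})^{-1},\qquad\mu=\alpha_j\zeta^{-2},\qquad w=1.$$
Its modulus satisfies $\omega^2=O(n^{-r/(r+1)})$, so by Lemma 8 the enlargement is negligible. As $\tau\to0$, the second term in (7) is asymptotic to
$$\frac{\sigma^2}{\pi n}\Big(\sum_j\frac{|I_j|}{\alpha_j}\Big)\tau^{-3/(2r)}\int_0^1x^2(1-x^r)^2\,dx.$$
The integral equals $2r^2/\{3(r+3)(2r+3)\}$.

Minimize over $\tau$, let $n\to\infty$, and then let $\delta\to0$. Since $\sum_j|I_j|/\alpha_j\to1/(1-2\gamma)$, we obtain the constant in (a) for $L_n$. Theorem 3 transfers it to $\mathfrak M_n$.

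#### 6.7.3. Smoothness regularization

Let $Q(u)=\|u\|_{\hat C}^2+\lambda J(u)$, which is almost surely positive definite for $n\ge r$. Use the same letters $Q$ and $J$ for the bilinear forms. The conditional bias $u=\beta-E(\hat\beta_\lambda\mid x_1,\dots,x_n)$ satisfies
$$Q(u,v)=\lambda J(\beta,v)\qquad\text{for all }v. \tag{22}$$

*Bias.* Take $h=\min\{1,\lambda^{1/(2r+2+2\gamma)}\}$ and consider the first bump $\ell_1$. Define $\beta$ by
$$\beta^{(r)}(t)=c_0(-1)^rh^{-1/2}\psi(t/h)$$
with zero initial conditions. For a small constant $c_0$, $\beta\in\Theta(K)$. Integration by parts gives $J(\beta,v)=c_0h^{-r}\langle\ell_1,v\rangle$.

By (22) and the Cauchy–Schwarz inequality for $Q$,
$$\|u\|\ge\langle\ell_1,u\rangle=\frac{Q(u)}{c_0\lambda h^{-r}}\ge\frac{c_0\lambda h^{-r}}{Q(\ell_1)}.$$
Since $EQ(\ell_1)\lesssim\lambda h^{-2r}$, Jensen's inequality gives
$$E\|u\|^2\gtrsim h^{2r}=\min\{1,\lambda^{r/(r+1+\gamma)}\}. \tag{23}$$

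*Variance.* Define $\lambda_*$ by
$$\lambda_*^{r/(r+1+\gamma)}=n^{-1}\lambda_*^{-3/(2r+2)}.$$
For $\gamma<1/2$ we have $\lambda_*\ge1/n$. Take $\lambda=\lambda_*$.

Lemma 10 and (20) with $h=1$ show that, with probability tending to one, $\|u\|_C^2\lesssim Q(u)$ for all $u$. Take $h\asymp c_1\lambda_*^{1/(2r+2)}$ with $c_1$ large, and consider the bumps $\ell_i$ supported in $[1/2,1]$.

For $\beta=\ell_i$, (22) gives $Q(u)\le\lambda_*J(\ell_i)\lesssim\lambda_*h^{-2r}$. Therefore, on the same event,
$$|\langle\ell_i,u\rangle|\lesssim h^{-1}\|u\|_C\lesssim(\lambda_*h^{-2r-2})^{1/2}.$$
This is at most $1/2$ when $c_1$ is large enough.

Write $\langle\hat\beta_{\lambda_*},\ell_i\rangle=\langle a_i,y\rangle$, where $a_i$ depends only on the covariates. We have shown that $\langle a_i,A\ell_i\rangle\ge1/2$, so
$$\|a_i\|^2\ge\frac{1}{4n\|\ell_i\|_{\hat C}^2}.$$
By Markov's inequality, $\|\ell_i\|_{\hat C}^2\lesssim h^2$ with probability at least $3/4$. Summing over the bumps, the expected conditional variance of $\hat\beta_{\lambda_*}$ is
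$$\gtrsim n^{-1}h^{-3}\asymp\lambda_*^{r/(r+1+\gamma)}.$$

This variance is nonincreasing in $\lambda$. Indeed, by the representer theorem of Yuan and Cai (2010), $\hat\beta_\lambda$ lies in a finite-dimensional space that does not depend on $\lambda$. Choose a basis of that space which diagonalizes $\|\cdot\|_{\hat C}^2$ and $J$, with diagonal entries $d_k$ and $j_k$. The coefficients of $\hat\beta_\lambda$ are uncorrelated, with variances $\sigma^2d_k/\{n(d_k+\lambda j_k)^2\}$.

Use the variance bound for $\lambda\le\lambda_*$ and (23) for $\lambda\ge\lambda_*$. The maximum risk is always at least of order
$$\lambda_*^{r/(r+1+\gamma)}=n^{-2r/\{2r+3+3\gamma/(r+1)\}}.\qquad∎$$

## Appendix: Three standard results

**Minimax theorem** [Fan (1953)]. Let $f$ be a real function on a product of two convex sets, the first of which is compact. Suppose $f$ is convex and lower semicontinuous in the first argument and concave in the second. Then $\min\sup f=\sup\min f$.

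**Van Trees inequality** [Gill and Levit (1995); Gassiat and Stoltz (2024)]. Let $g\in\mathbb R^d$ have a smooth, compactly supported prior density with finite information matrix $\mathcal I_\pi$. Let the data follow a Gaussian linear model with Fisher information $\mathcal I$. Then every estimator satisfies
$$E(\hat g-g)(\hat g-g)^\top\succeq(\mathcal I_\pi+\mathcal I)^{-1}.$$

**Bernstein inequality** [Tropp (2015), Theorem 7.3.1]. Let $Z_i$ be independent centered self-adjoint matrices with $\|Z_i\|\le u_0$ and $\sum EZ_i^2\preceq V$. For $t\ge\|V\|^{1/2}+u_0/3$,
$$\Pr\Big(\Big\|\sum Z_i\Big\|>t\Big)\le\frac{8\operatorname{tr}V}{\|V\|}\exp\Big(-\frac{t^2/2}{\|V\|+u_0t/3}\Big).$$
The bound is free of the dimension. It extends to trace class operators by compression to increasing finite-dimensional subspaces.

## References

Brown, L. D. and Low, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. *Ann. Statist.* **24** 2524–2535.

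Cai, T. T. and Hall, P. (2006). Prediction in functional linear regression. *Ann. Statist.* **34** 2159–2179.

Cai, T. T. and Li, Y. (2026). The cost of discretization in functional linear regression: Minimax rates and adaptation. arXiv:2607.09350.

Cai, T. T. and Yuan, M. (2012). Minimax and adaptive prediction for functional linear regression. *J. Amer. Statist. Assoc.* **107** 1201–1216.

Cavalier, L. and Tsybakov, A. B. (2002). Sharp adaptation for inverse problems with random noise. *Probab. Theory Related Fields* **123** 323–354.

Chernov, A. and Vovk, V. (2009). Prediction with expert evaluators' advice. In *Algorithmic Learning Theory*. Springer, Berlin.

Donoho, D. L. (1994). Statistical estimation and optimal recovery. *Ann. Statist.* **22** 238–270.

Efromovich, S. (1998). Simultaneous sharp estimation of functions and their derivatives. *Ann. Statist.* **26** 273–278.

Efromovich, S. and Pinsker, M. S. (1984). A learning algorithm for nonparametric filtering. *Automat. Remote Control* **45** 1434–1440.

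Fan, K. (1953). Minimax theorems. *Proc. Natl. Acad. Sci. USA* **39** 42–47.

Gassiat, E. and Stoltz, G. (2024). The van Trees inequality in the spirit of Hájek and Le Cam. *Statist. Sci.* **39**.

Gill, R. D. and Levit, B. Y. (1995). Applications of the van Trees inequality: A Bayesian Cramér–Rao bound. *Bernoulli* **1** 59–79.

Goldenshluger, A. (2009). A universal procedure for aggregating estimators. *Ann. Statist.* **37** 542–568.

Goldenshluger, A. and Tsybakov, A. B. (2001). Adaptive prediction and estimation in linear regression with infinitely many parameters. *Ann. Statist.* **29** 1601–1619.

Gupta, N., Sivananthan, S. and Sriperumbudur, B. K. (2024). Optimal rates for functional linear regression with general regularization. arXiv:2406.10005.

Hall, P. and Horowitz, J. L. (2007). Methodology and convergence rates for functional linear regression. *Ann. Statist.* **35** 70–91.

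Hébert-Johnson, Ú., Kim, M. P., Reingold, O. and Rothblum, G. N. (2018). Multicalibration: Calibration for the (computationally-identifiable) masses. In *Proceedings of the 35th International Conference on Machine Learning*.

Juditsky, A. and Nemirovski, A. (2018). Near-optimality of linear recovery in Gaussian observation scheme under $\|\cdot\|_2^2$-loss. *Ann. Statist.* **46** 1603–1629.

Koltchinskii, V. and Mendelson, S. (2015). Bounding the smallest singular value of a random matrix without concentration. *Int. Math. Res. Not.* **2015** 12991–13008.

Lepski, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* **35** 454–466.

Liu, Y., Zhang, H., Chen, Q. and Fang, C. (2025). Optimal algorithms in linear regression under covariate shift: On the importance of precondition. Preprint.

Meister, A. (2011). Asymptotic equivalence of functional linear regression and a white noise inverse problem. *Ann. Statist.* **39** 1471–1495.

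Nemirovski, A. (2000). Topics in non-parametric statistics. In *Lectures on Probability Theory and Statistics. Lecture Notes in Math.* **1738**. Springer, Berlin.

Pathak, R., Wainwright, M. J. and Xiao, L. (2024). Noisy recovery from random linear observations: Sharp minimax rates under elliptical constraints. *Ann. Statist.* **52**. arXiv:2303.12613.

Pilz, J. (1986). Minimax linear regression estimation with symmetric parameter restrictions. *J. Statist. Plann. Inference* **13** 297–318.

Pinsker, M. S. (1980). Optimal filtering of square-integrable signals in Gaussian noise. *Probl. Inf. Transm.* **16** 120–133.

Tropp, J. A. (2015). An introduction to matrix concentration inequalities. *Found. Trends Mach. Learn.* **8** 1–230.

Yan, S. and Yao, F. (2026). Functional linear regression from sparse to dense designs: A pooling-ridge method and minimax optimality. arXiv:2608.25468.

Yuan, M. and Cai, T. T. (2010). A reproducing kernel Hilbert space approach to functional linear regression. *Ann. Statist.* **38** 3412–3444.
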